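\documentclass[leqno,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{\it Example}
\newtheorem{rem}[thm]{\it Remark}
\numberwithin{equation}{section}
\newcommand{\ap}{\mathrm{Ap}}
\newcommand{\ord}{\mathrm{ord}}

\title{On the Buchsbaumness of the associated graded ring of a $3$-generated semigroup ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $G$ be the associated graded ring of the semigroup ring of $\langle g_1,g_2,g_3\rangle$. By subtracting two factorizations of one integer, we show in a few lines that $H^0_{\mathcal M}(G)$ is generated by a power of the initial form of $t^{g_3}$. The theorem of D'Anna, Micale and Sammartano on the Ap\'ery set in the Buchsbaum case follows at once, together with the two conjectures of Sapko that they derived from it. The same computation gives short proofs of Shen's results on the symmetric and the $2$-Buchsbaum cases.
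\end{abstract}

\section{Introduction}

Let $S$ be a numerical semigroup with minimal generators $g_1<g_2<g_3$, let $(R,\mathbf m)$ be its semigroup ring over a field $K$, and let $G=\bigoplus_{h\ge0}\mathbf m^h/\mathbf m^{h+1}$, with homogeneous maximal ideal $\mathcal M$. The ideal $H=H^0_{\mathcal M}(G)$ measures how far $G$ is from being Cohen-Macaulay.

Sapko \cite{S} conjectured that, if $G$ is Buchsbaum and not Cohen-Macaulay, then $H$ has length one and is generated by the initial form of a power of $t^{g_3}$. Shen \cite{Sh} proved this using standard bases and Herzog's presentation of $R$ \cite{H}. D'Anna, Micale and Sammartano \cite{DMS} compared instead the Ap\'ery sets of $S$ and of its blow-up, through the invariants $a_i,b_i$ of \cite{BF}. Their main theorem \cite[Theorem 4.1]{DMS} states that, for $G$ Buchsbaum, an Ap\'ery element with $a_i>b_i$ cannot involve $g_2$, and that there is at most one such element. A further case analysis then yields the conjectures. Later Cortadellas Ben\'itez, Jafari and Zarzuela Armengou \cite{CJZ} gave a simpler proof of the conjectures, based on the Ap\'ery table of $S$.

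The proof given here consists of one subtraction and two sign checks. It needs no presentation of $R$, no standard basis, no Ap\'ery table, no auxiliary order on the Ap\'ery set and no induction. It determines $H$ for every $S$, and the Buchsbaum hypothesis is applied only afterwards.

We claim no novelty for the statements. In particular, to the best of our knowledge the cyclicity of $H$ is due to Shen \cite{Sh}. The closest approach is that of \cite{CJZ}, which also works with factorizations of maximal length. Our two sign checks have precursors in Section 2 of that paper: at the first step where adding $g_1$ makes the order jump, maximal factorizations avoid $g_1$; and multiples of $g_1$ or $g_2$ are never torsion. Sorting the relations among three generators by their signs goes back to \cite{H}; see also \cite{LTV}. Our comparison with \cite{Sh} and \cite{CJZ} concerns the tools used, and is not a line-by-line comparison of proofs.

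In Section 2 we fix the notation and verify the standard translations between $G$ and $S$. In Section 3 we compute $H$ (cf. Proposition \ref{cyclic}) and deduce the main theorem (cf. Theorem \ref{main}). In Section 4 we obtain the remaining results of \cite[Section 4]{DMS} (cf. Corollaries \ref{sapko}, \ref{formula} and \ref{symm}). Section 5, which is not needed for the rest, treats the $2$-Buchsbaum case (cf. Proposition \ref{two}).

\section{Preliminaries}

We take $R=K[[t^{g_1},t^{g_2},t^{g_3}]]$; the localization of $K[t^{g_1},t^{g_2},t^{g_3}]$ at the origin has the same associated graded ring. Since $\dim G=1$, the ring $G$ is Cohen-Macaulay (C-M) if and only if $H=0$, and it is Buchsbaum if and only if $\mathcal MH=0$ (see \cite{SV}). The length of $H$ is $\lambda=\dim_KH$.

A {\em factorization} of $s\in S$ is an expression $s=ag_1+bg_2+cg_3$ with $a,b,c\in\mathbb N$. Its {\em length} is $a+b+c$, and $\ord(s)$ is the largest such length. Let $M=S\setminus\{0\}$ and let $hM$ be its $h$-fold sumset. The ideal $\mathbf m^h$ consists of the series supported on $hM=\{s\in S\mid \ord(s)\ge h\}$. Hence $G$ has the $K$-basis $\{e_s\mid s\in S\}$, where $e_s$ is the class of $t^s$ in degree $\ord(s)$.

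Put $x=e_{g_1}$, $y=e_{g_2}$, $z=e_{g_3}$. For $s=ag_1+bg_2+cg_3$, the monomial $x^ay^bz^c$ is the class of $t^s$ in degree $a+b+c$. Therefore
\begin{equation}\label{rule}
x^ay^bz^c=
\begin{cases}
0 & \text{if $s$ has a factorization of length $>a+b+c$,}\\
e_s & \text{otherwise.}
\end{cases}
\end{equation}
As $g_3$ is the largest generator, a special case is
\begin{equation}\label{unique}
z^j\ne0\ \Longleftrightarrow\ jg_3 \text{ has only one factorization.}
\end{equation}

By (\ref{rule}), $y^{g_1}=z^{g_1}=0$, while $x$ is not nilpotent. So $H$ is the set of elements killed by a power of $x$, and $1\notin H$. Since $x^ne_s$ is either $e_{s+ng_1}$ or $0$, the space $H$ is spanned by the $e_s$ that it contains.

The last piece of notation is needed only to state the main theorem in its original form. Let $S'=\langle g_1,g_2-g_1,g_3-g_1\rangle$. For $0\le i<g_1$, let $\omega_i$ and $\omega_i'$ be the least elements of $S$ and of $S'$ congruent to $i$ modulo $g_1$. The $\omega_i$ form the Ap\'ery set $\ap_{g_1}(S)$. Following \cite{BF}, set $a_i=(\omega_i-\omega'_i)/g_1$ and $b_i=\ord(\omega_i)$.

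\begin{rem}\label{dict}
We have $a_i>b_i$ if and only if $e_{\omega_i}\in H$. This is \cite[Remark 2.4]{DMS}, and it can be checked directly. The translate $M-g_1$ lies in $S'$ and contains $0$ and the three generators of $S'$. So $S'$ is the increasing union of the translates $nM-ng_1$. Hence
\begin{align*}
a_i>b_i&\iff \omega_i-(b_i+1)g_1\in S'\\
&\iff \omega_i+ng_1\in(b_i+n+1)M\ \text{ for some } n\ge0\\
&\iff x^ne_{\omega_i}=0\ \text{ for some } n\ge 0.
\end{align*}
\end{rem}

\section{The main theorem}

\begin{lem}\label{key}
Suppose that $y^bz^c\neq0$ and $x^ny^bz^c=0$. Then there are integers $p,q,r$ with $1\le p\le n$ and $1\le r\le c$ such that
\begin{equation}\label{rel}
pg_1+rg_3=qg_2,\qquad q>p+r.
\end{equation}
In particular, $x^pz^r=0$.
\end{lem}

\noindent{\bf Proof}. By (\ref{rule}), $ng_1+bg_2+cg_3$ has a longer factorization. Write it as
$$(n-p)g_1+(b+q)g_2+(c-r)g_3,$$
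where $p,q,r\in\mathbb Z$, $p\le n$ and $r\le c$. Comparing values and lengths gives (\ref{rel}). We have $p>0$, since otherwise we could remove $n$ copies of $g_1$ from both factorizations and get $y^bz^c=0$. Then also $r>0$, because
$$r(g_3-g_2)=p(g_2-g_1)+(q-p-r)g_2>0.$$
Now (\ref{rel}) and (\ref{rule}) give $x^pz^r=0$. \hfill$\Box$

\medskip

From now on, $k$ denotes the least natural number such that $z^k\in H$. It exists because $z$ is nilpotent, and $k\ge1$ because $1\notin H$.

\begin{prop}\label{cyclic}
$H=Gz^k$.
\end{prop}

\noindent{\bf Proof}. Let $e_s=x^ay^bz^c\in H$. Then $y^bz^c$ is nonzero and is killed by a power of $x$. By Lemma \ref{key}, $z^r\in H$ for some $r\le c$. Thus $k\le c$ and $e_s\in Gz^k$. \hfill$\Box$

\begin{thm}\label{main}
Let $G$ be Buchsbaum. Then $H=Kz^k$. If $\omega_i=hg_2+lg_3$, with $h,l\in\mathbb N$, is an element of $\ap_{g_1}(S)$ with $a_i>b_i$, then $h=0$ and $l=k$. In particular, $a_i>b_i$ holds for at most one index $i$.
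\end{thm}

\noindent{\bf Proof}. As $\mathcal Mz^k=0$, Proposition \ref{cyclic} gives $H=Kz^k$. If $a_i>b_i$, then $e_{\omega_i}\in H$ by Remark \ref{dict}, so $z^k\ne0$ and $\omega_i=kg_3$. By (\ref{unique}), this is the only factorization of $\omega_i$. \hfill$\Box$

\begin{ex}
For $S=\langle4,5,11\rangle$, the relation $4+11=3\cdot5$ gives $xz=0$, so $H=Gz$. Also $yz=z^2=0$, since $16=4\cdot 4$ and $22=3\cdot4+2\cdot5$. Thus $G$ is Buchsbaum and not C-M. For $S=\langle5,6,14\rangle$, the relation $2\cdot5+14=4\cdot6$ again gives $H=Gz$. Here $19$ has only one factorization, so $xz\ne0$ and $G$ is not Buchsbaum.
\end{ex}

\section{Sapko's conjectures and the symmetric case}

The three corollaries below are, in order, Proposition 4.3, Corollary 4.4 and Corollary 4.5 of \cite{DMS}. The first one settles Conjectures 24 and 33 of \cite{S}.

\begin{cor}\label{sapko}
The following are equivalent:
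\begin{description}
\item[(i)] $G$ is Buchsbaum and not C-M;
\item[(ii)] $H=Ge_{jg_3}$ and $\mathcal Me_{jg_3}=0$, for some $j\ge1$;
\item[(iii)] $\lambda=1$.
\end{description}
\end{cor}

\noindent{\bf Proof}. Theorem \ref{main} gives (i) $\Rightarrow$ (ii), with $j=k$. Since $G=K\oplus\mathcal M$, (ii) implies (iii). If (iii) holds, then $H$ is nonzero and lies in a single degree, so $\mathcal MH=0$. \hfill$\Box$

\begin{cor}\label{formula}
If $G$ is Buchsbaum and not C-M, then $H=Ke_{kg_3}$ and
$$k=\min\{j\in\mathbb N\mid g_2\text{ divides }(j+1)g_3\ \text{ or }\ (j+1)g_3-g_1\in S\}.$$
\end{cor}

\noindent{\bf Proof}. By Theorem \ref{main}, $H$ is spanned by $z^k\ne0$, and $z^{k+1}=0$. If $j$ lies in the displayed set, then $z^{j+1}=0$ by (\ref{unique}), so $j\ge k$. On the other hand, $(k+1)g_3$ has a second factorization. This cannot involve $g_3$, since $kg_3$ has only one factorization. So either it involves $g_1$ or it involves only $g_2$, and $k$ lies in the set. \hfill$\Box$

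\medskip

Let $F$ be the largest integer not in $S$. Recall that $S$ is {\em symmetric} if $F-s\in S$ for every integer $s\notin S$. The next result was first proved in \cite{Sh}.

\begin{cor}\label{symm}
If $S$ is symmetric and $G$ is Buchsbaum, then $G$ is C-M.
\end{cor}

\noindent{\bf Proof}. Otherwise $z^k\neq0$ and $\mathcal Mz^k=0$. By (\ref{unique}), neither $f=kg_3-g_1$ nor $kg_3-g_2$ is in $S$. We check that $f+g_j\in S$ for each $j$, the case $j=1$ being clear.

Since $yz^k=0$, the element $g_2+kg_3$ has a factorization of length $>k+1$. It does not involve $g_2$, as $z^k\ne0$, and for reasons of size it does not involve only $g_3$. So it involves $g_1$, and $f+g_2\in S$.

By Corollary \ref{formula}, either $f+g_3\in S$ or $(k+1)g_3=ug_2$ for some $u$. In the second case, Lemma \ref{key} applied to $xz^k=0$ gives $g_1+rg_3=qg_2$ with $1\le r\le k$. Then $u>q$, and again $f+g_3=(u-q)g_2+rg_3\in S$.

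Hence $f+M\subseteq S$, so $F-f\notin M$. By symmetry $F-f\in S$, and thus $F=f$. Since $g_2-g_1\notin S$, symmetry now gives $kg_3-g_2=F-(g_2-g_1)\in S$, a contradiction. \hfill$\Box$

\section{The $2$-Buchsbaum case}

The ring $G$ is called {\em $2$-Buchsbaum} if $\mathcal M^2H=0$. The following theorem of Shen \cite{Sh}, reproved in \cite{CJZ}, also follows from Lemma \ref{key}.

\begin{prop}\label{two}
$G$ is $2$-Buchsbaum if and only if $\lambda\le2$.
\end{prop}

\noindent{\bf Proof}. If $\lambda\le2$, then $\mathcal M^2H=0$ by Nakayama's lemma. Conversely, let $\mathcal M^2H=0$ and $H\ne0$. By Proposition \ref{cyclic}, $H$ is spanned by $z^k$, $xz^k$, $yz^k$ and $z^{k+1}$. We show that at most one of the last three is nonzero. Lemma \ref{key} applied to $x^2z^k=0$, together with the minimality of $k$, gives
\begin{equation}\label{base}
pg_1+kg_3=qg_2,\qquad q>p+k,\qquad p\in\{1,2\}.
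\end{equation}

Assume first that $xz^k\ne0$, so that $p=2$. If $yz^k\ne0$, the lemma applied to $xyz^k=0$ gives $xz^r=0$ with $r\le k$, which is impossible. If $z^{k+1}\ne0$, the lemma applied to $xz^{k+1}=0$ gives $g_1+rg_3=q'g_2$ with $xz^r=0$ and $r\le k+1$, so $r=k+1$. Subtracting (\ref{base}), we get $g_3=g_1+(q'-q)g_2$, against the minimality of the generators.

It remains to exclude that $yz^k$ and $z^{k+1}$ are both nonzero. Suppose they are, and apply (\ref{rule}) to $yz^{k+1}=0$ and to $y^2z^k=0$. The first longer factorization can involve neither $g_2$ nor $g_3$, and the second cannot involve $g_2$; otherwise cancelling that generator would give $z^{k+1}=0$ or $yz^k=0$. So
$$g_2+(k+1)g_3=ug_1,\qquad 2g_2+kg_3=ag_1+cg_3,\qquad a+c>k+2.$$
Subtracting, we find $(c+1)g_3=g_2+(u-a)g_1$, and therefore $u>a$. By (\ref{unique}), $z^{c+1}=0$, so $c>k$. Thus $2g_2=ag_1+(c-k)g_3$ is a factorization of length $>2$ involving $g_3$. Substitute it for two copies of $g_2$ in (\ref{base}) and cancel one $g_3$. This gives $x^pz^{k-1}=0$, against the minimality of $k$. \hfill$\Box$

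\begin{thebibliography}{9}

\bibitem{BF} V. Barucci, R. Fr\"oberg, {\em Associated graded rings of one-dimensional analytically irreducible rings}, J. Algebra 304 (2006), 349--358.

\bibitem{CJZ} T. Cortadellas Ben\'itez, R. Jafari, S. Zarzuela Armengou, {\em On the Ap\'ery sets of monomial curves}, Semigroup Forum 86 (2013), 289--320; arXiv:1205.4118.

\bibitem{DMS} M. D'Anna, V. Micale, A. Sammartano, {\em On the associated graded ring of a semigroup ring}, J. Commut. Algebra 3 (2011), 147--168; arXiv:1004.5481.

\bibitem{H} J. Herzog, {\em Generators and relations of abelian semigroups and semigroup rings}, Manuscripta Math. 3 (1970), 175--193.

\bibitem{LTV} N. P. H. Lan, N. C. Tu, T. Vu, {\em Betti numbers of the tangent cones of monomial space curves}, arXiv:2307.05589.

\bibitem{S} V. A. Sapko, {\em Associated graded rings of numerical semigroup rings}, Comm. Algebra 29 (2001), 4759--4773.

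\bibitem{Sh} Y.-H. Shen, {\em Tangent cone of numerical semigroup rings of embedding dimension three}, Comm. Algebra 39 (2011), 1922--1940; arXiv:0808.2162.

\bibitem{SV} J. St\"uckrad, W. Vogel, {\em Buchsbaum Rings and Applications}, Springer, Berlin, 1986.

\end{thebibliography}

\end{document}
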